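\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}
\newcommand{\erh}{Erd\H{o}s-Hajnal}

\title{Cycles, subdivisions and combs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Scott and Seymour proved that if $H,J$ are ``Swiss Army graphs'', then every graph with no induced copy of $H$ or of $\overline J$ has a clique or stable set of polynomial size. It follows that the same is true when $H,J$ are cycles. We give a short proof of their theorem, assuming only the classical theorems of R\"odl and Tur\'an. In particular, we need neither the theorem about rainbow forests nor the strengthened Fox-Sudakov theorem on which the original proof rests.

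The argument also gives more. For example, $H$ and $J$ may be obtained from arbitrary graphs by subdividing every edge at least once.
\end{abstract}

\section{Introduction}

We write $|G|$ for the number of vertices of a graph $G$, and $\overline G$ for its complement. We say $G$ {\em contains} $H$ if it has an induced subgraph isomorphic to $H$ (a {\em copy} of $H$). Otherwise $G$ is {\em $H$-free}, and $G$ is {\em $\mathcal H$-free} if it contains no member of the set $\mathcal H$. The set $\mathcal H$ has the {\em \erh{} property} if, for some $c>0$, all $\mathcal H$-free graphs $G$ have a clique or stable set with at least $|G|^c$ vertices.

Erd\H{o}s and Hajnal~\cite{EH} conjectured that excluding one graph is always enough. This is open, but more is known about excluding a sparse graph together with the complement of another. Nguyen, Scott and Seymour~\cite{NSS} proved:

\begin{thm}\label{cycles}
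The set $\{H,\overline J\}$ has the \erh{} property whenever $H,J$ are cycles.
\end{thm}

They deduced this from their main theorem, which concerns ``Swiss Army graphs'' and is stated below as \ref{swiss}. Here we give a much shorter proof of that theorem. The proof applies to a wider class of graphs, and yields the following, which as far as we know is new:

\begin{thm}\label{once}
If each of $H,J$ is obtained from a graph by subdividing every edge at least once, then $\{H,\overline J\}$ has the \erh{} property.
\end{thm}

Section \ref{sec:related} describes earlier work and what we take from it, and section \ref{sec:results} states the results in full. The proof occupies sections \ref{sec:rich}--\ref{sec:final}.

\section{Related work}\label{sec:related}

Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1} showed that $\{H,\overline J\}$ has the \erh{} property when $H,J$ are forests. They obtained this from a difficult theorem that finds a ``rainbow'' copy of any given forest in a sparse graph with no linear anticomplete pair. In~\cite{C5} the same authors proved the conjecture for the five-vertex cycle, and treated $\{C,\overline C\}$ for cycles $C$ of length six and seven. Recently the conjecture has been proved for all paths~\cite{paths1,paths2}. We use none of these results.

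The closest work is of course~\cite{NSS}. The proof there strengthens a theorem of Fox and Sudakov, uses it to obtain many dense pairs of sets, and links these by an induced matching to form a ``handset''. It then amplifies the rainbow forest theorem of~\cite{pure1}, in order to attach a forest to the handset. We replace all these steps by one lemma, \ref{comb}, applied repeatedly.

Several of our ingredients are borrowed, although we prove them in the forms we need.
\begin{itemize}
\item We begin as in~\cite{NSS}, with a minimal counterexample and a subset that cannot be made much sparser. This is the method of iterative sparsification from~\cite{IV}. Induction on both excluded graphs also comes from~\cite{IV}.
\item Combs grown from a stable set in the neighbourhood of a vertex, and the device of repeatedly deleting the neighbourhoods of such sets, come from~\cite{C5}, which builds on work of Tomon~\cite{tomon}.
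\item Buci\'c, Fox and Pham~\cite{BFP} had the idea of applying the \erh{} property to a random sample, and controlling the sample by the Kleitman-Winston method~\cite{KW}.
\end{itemize}
The new point is that such a sample forces degrees to be large (\ref{degree}). This lets us find one comb inside another, and a sequence of nested combs builds the whole excluded graph, forest included.

\section{Results}\label{sec:results}

Let $F$ be a forest, possibly null, and let $s,t\ge1$ be integers. Take $F$ and $t$ further vertices $x_1,\ldots,x_t$. For each $i$ and each $v\in V(F)\cup\{x_1,\ldots,x_{i-1}\}$, join $x_i$ to $v$ by $s$ paths of length three, each with two new internal vertices. A graph made in this way is a {\em Swiss Army graph}. The main theorem of~\cite{NSS} is:

\begin{thm}\label{swiss}
The set $\{H,\overline J\}$ has the \erh{} property for all Swiss Army graphs $H,J$.
\end{thm}

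The following larger class is better suited to induction. Start with a single vertex, and call it {\em main}. A {\em hub graph} is any graph that can then be built by a sequence of steps of two kinds:
\begin{itemize}
\item {\em Adding a leaf.} Choose a main vertex $v$, and add a new main vertex adjacent only to $v$.
\item {\em Adding a hub.} Choose a set $M$ of main vertices, possibly empty. Add a new main vertex $a$, and for each $v\in M$ add a new vertex, not main, adjacent only to $a$ and $v$.
\end{itemize}
We will prove:

\begin{thm}\label{main}
The set $\{H,\overline J\}$ has the \erh{} property for all hub graphs $H,J$.
\end{thm}

Every non-null forest is a hub graph with all vertices main, since its vertices can be ordered so that each has at most one earlier neighbour. Here are more examples; multigraphs may have parallel edges but not loops.
\begin{itemize}
\item {\em Swiss Army graphs.} Build $F$. For $i=1,\ldots,t$ in turn, add $s$ leaves at each vertex of $V(F)\cup\{x_1,\ldots,x_{i-1}\}$, and then add $x_i$ as a hub, with $M$ the set of leaves just added. (If $F$ is null, start from $x_1$.)
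\item {\em Cycles of length at least five.} Build a path with at least two vertices, and add a hub with $M$ the set of its ends.
\item {\em Graphs with every edge subdivided at least once, and multigraphs with every edge subdivided at least twice.} Add the original vertices $x_1,x_2,\ldots$ in order, as hubs. Before adding $x_j$, for each edge $x_ix_j$ with $i<j$ that is to become a path of length $p$, grow a path of length $p-2$ from $x_i$ by adding leaves. The far ends of these paths are distinct, and form $M$.
\item {\em Multigraphs in which the edges of a forest are kept and all other edges are subdivided at least three times.} Build the forest, on all the original vertices. For each other edge $uv$ that is to become a path of length $p$, grow a path of length $p-4$ from $u$, and add a hub with $M$ consisting of its far end and $v$.
\end{itemize}
So \ref{main} implies \ref{swiss} and \ref{once}. It implies \ref{cycles} as well, because cycles of length three or four have the property on their own~\cite{EH}; and it includes the five-cycle theorem of~\cite{C5}. The third example improves the bound ``at least four times'' announced in~\cite[3.3]{NSS}, and the fourth improves ``at least five times'' in~\cite[3.2]{NSS}.

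We need a little notation. The largest sizes of a stable set and of a clique in $G$ are $\alpha(G)$ and $\omega(G)$, its maximum degree is $\Delta(G)$, and $G[X]$ is its subgraph induced on $X$. For a set (or vertex) $S$, we write $N[S]$ for the set of vertices that are in $S$ or have a neighbour in $S$. A vertex is {\em complete} to a set if it is adjacent to all its members, and {\em anticomplete} if it is adjacent to none.

Following~\cite{C5}, the {\em star-expansion} $L^*$ of a graph $L$ is obtained by adding a vertex $a$, and for each $v\in V(L)$ a further vertex adjacent only to $a$ and $v$. If $H$ arises from $L$ by adding a leaf or a hub, then $L^*$ contains $H$.

\section{A sketch of the proof}

Let $L$ be the graph just before the last step in the construction of $H$. By induction, $\{L,\overline J\}$ has the \erh{} property. If $\{H,\overline J\}$ does not, then up to symmetry there is a sparse $\{H,\overline J\}$-free graph $G$ with two features. No large set is extremely sparse or extremely dense, and every large set includes a stable set of size not far below $\alpha(G)$.

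Take a vertex $a$ and such a stable set $S$ among its neighbours. Since $S$ is nearly maximum, we can arrange that a substantial set $W$ of non-neighbours of $a$ all have neighbours in $S$. The danger is that each vertex of $S$ might have only a minute number of neighbours in $W$. But then every vertex in a small random sample of $W$ would have a private neighbour in $S$. The sample has no big clique or stable set, so it contains $L$. Thus $G$ would contain $L^*$, and hence $H$.

So there are vertices of $S$ with many neighbours in $W$, and a greedy choice gives $b_1,\ldots,b_\ell\in S$ with large private sets of neighbours $W_1,\ldots,W_\ell$. With this ``comb'' we can add a leaf or a hub to any graph whose main vertices are alone in their sets $W_i$. Moreover $W_1\cup\cdots\cup W_\ell$ is still sparse, so we can repeat the argument inside it. One comb for each step of the construction produces $H$.

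\section{A sparse, rich counterexample}\label{sec:rich}

We use R\"odl's theorem~\cite{rodl} in its maximum degree form (see~\cite[4.3]{C5}):

\begin{thm}\label{rodl}
For every graph $H$ and every $\eta>0$ there exists $\zeta>0$ such that every non-null $H$-free graph $G$ has a set $X$ of at least $\zeta|G|$ vertices with $\Delta(G[X])\le\eta|X|$ or $\Delta(\overline G[X])\le\eta|X|$.
\end{thm}

For positive integers $k,m,w$, say $G$ is {\em $(k,m,w)$-rich} if for every $X\subseteq V(G)$ with $|X|\ge w$:
\begin{itemize}
\item both $G[X]$ and $\overline G[X]$ have maximum degree at least $|X|/m$; and
\item $X$ includes a stable set of size more than $\alpha(G)/k$.
\end{itemize}
This property is preserved when $w$ increases.

\begin{thm}\label{getrich}
Suppose that $\{H,\overline J\}$ does not have the \erh{} property, and let $A,D,K\ge2$ be integers. Then there are integers $k\ge K$ and $w\ge1$, and a graph $G$ that is $\{H,\overline J\}$-free or $\{J,\overline H\}$-free, such that, with $m=k^{5D}$, the graph $G$ is $(k,m,w)$-rich, $|G|\ge m^Aw$, and $\Delta(G)\le|G|/k^D$.
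\end{thm}
\Proof
Let $\eta=K^{-D}/4$, and let $\zeta$ be given by \ref{rodl}. Choose $\rho\ge5(A+1)$ with $2^{-\rho}\le\zeta$, and then $c>0$ with $4\rho Dc\le1$ and $2^{-1/c}\le\eta\zeta$. Let $G_0$ be a smallest $\{H,\overline J\}$-free graph with $\alpha(G_0)\omega(G_0)<|G_0|^c$, and let $n=|G_0|$. Then $n\ge2$, so $n^c>2$ and $\zeta n\ge1/\eta$.

For nonempty $X\subseteq V(G_0)$, define
$$y(X)=\frac{1+\min\big(\Delta(G_0[X]),\Delta(\overline{G_0}[X])\big)}{|X|}\le1.$$
Choose a nonempty set $Z$ minimizing $y(Z)|Z|^{-1/\rho}$, and put $y=y(Z)$. Replacing $G_0$ by its complement if necessary, we may assume that $G=G_0[Z]$ has maximum degree $y|Z|-1$. The minimality of $G_0$ gives $\alpha(G_0[X])\omega(G_0)\ge|X|^c$ for $X\ne V(G_0)$. From this and the choice of $Z$, we have:
\claim{1}{For every nonempty $X\subseteq V(G_0)$, $\ \alpha(G_0[X])\ge(|X|/n)^c\alpha(G_0)$ and $y(X)\ge y\,(|X|/|Z|)^{1/\rho}$.}
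Taking $X=V(G_0)$ shows that $|Z|\ge y^\rho n$. Taking $X$ as in \ref{rodl} shows that $2\eta\ge y\zeta^{1/\rho}\ge y/2$, so $y\le K^{-D}$. Let $k=\lfloor y^{-1/D}\rfloor\ge K$ and $m=k^{5D}$. Then
$$k^D\le 1/y<k^{2D}\qquad\text{and}\qquad 2y^{-2}\le m\le y^{-5}.$$
In particular $\Delta(G)\le|G|/k^D$. A greedy choice gives $1/y\le\alpha(G)<n^c$, so $n\ge y^{-2\rho}$, and therefore $|Z|\ge y^{-\rho}\ge m^{A+1}$. Let $w=\lfloor|Z|/m^A\rfloor$. Then $w\ge m$ and $w\ge|Z|/m^{A+1}\ge y^\rho|Z|$.

It remains to check richness. Let $X\subseteq Z$ with $|X|\ge w$. By (1), $y(X)\ge y^2\ge2/m$, so $G[X]$ and $\overline G[X]$ both have maximum degree at least $2|X|/m-1\ge|X|/m$. Also $|X|\ge y^{2\rho}n$, so by (1),
$$\alpha(G[X])\ge y^{2\rho c}\alpha(G_0)>k^{-4\rho Dc}\alpha(G_0)\ge\alpha(G)/k.$$
This proves \ref{getrich}.\bbox

\section{Random samples and large degrees}

We need a standard bound on the number of stable sets~\cite{KW}. The proof below follows~\cite{BFP}.

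\begin{thm}\label{count}
Let $m\ge2$ and $x>0$, and let $G$ be a graph with $\Delta(G[X])\ge|X|/m$ for all $X\subseteq V(G)$ with $|X|\ge x$. Let $i\ge0$ and $q\ge1$ be integers with $(1-1/m)^i|G|<x$. Then $G$ has at most $\binom{|G|}{i}x^q$ stable sets of size $i+q$.
\end{thm}
\Proof
We use induction on $|G|$. If $|G|<x$, the bound holds even for the number of all sets of size $i+q$. Otherwise $i\ge1$, and some vertex $v$ has degree at least $|G|/m$. By induction applied to $G\setminus v$, at most $\binom{|G|-1}{i}x^q$ of the stable sets omit $v$. By induction applied to $G\setminus N[v]$ and $i-1$, at most $\binom{|G|-1}{i-1}x^q$ of them contain $v$. Adding these bounds proves \ref{count}.\bbox

Here is the key observation.

\begin{thm}\label{degree}
Let $k,m,n,w$ be positive integers with $n\ge4$ and $n^3\le2^m$, and let $L,G$ be graphs such that
\begin{itemize}
\item $G$ is $(k,m,w)$-rich and $L^*$-free; and
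\item every $L$-free induced subgraph of $G$ with $n$ vertices has a clique or stable set of size $2m^2$.
\end{itemize}
Let $a\in V(G)$, and let $S$ be a stable set of neighbours of $a$. Let $W\subseteq V(G)\setminus N[a]$ with $|W|\ge n^3w$, such that every vertex in $W$ has a neighbour in $S$. Then some vertex in $S$ has at least $|W|/n^3$ neighbours in $W$.
\end{thm}
\Proof
Suppose not. For each $v\in W$ fix a neighbour $f(v)\in S$. Choose $v_1,\ldots,v_n\in W$ independently and uniformly at random. For distinct $i,j$, the probability that $f(v_i)$ is adjacent to $v_j$ is less than $n^{-3}$. So the probability that this happens for some distinct $i,j$ is less than $1/n$.

Put $q=m^2$ and $x=|W|/n^3\ge w$. Since $(1-1/m)^q<2^{-m}\le n^{-3}$ and $G$ is $(k,m,w)$-rich, \ref{count} applies with $i=q$ to both $G[W]$ and its complement. Thus at most $2|W|^qx^q$ subsets of $W$ of size $2q$ are cliques or stable sets. The probability that $\{v_1,\ldots,v_n\}$ includes one of them is at most
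$$2|W|^qx^q\,(n/|W|)^{2q}=2n^{-q}\le2/n.$$

Since $n\ge4$, there is a choice of $v_1,\ldots,v_n$ for which neither event occurs. Then $f(v_i)$ is adjacent to $v_j$ if and only if $i=j$. In particular $v_1,\ldots,v_n$ are distinct, and so are $f(v_1),\ldots,f(v_n)$. The subgraph induced on $\{v_1,\ldots,v_n\}$ has no clique or stable set of size $2m^2$, so it contains a copy of $L$. Adding $a$, and $f(v)$ for each vertex $v$ of this copy, gives a copy of $L^*$, a contradiction. This proves \ref{degree}.\bbox

\section{Combs in sparse blockades}

For integers $\ell,w\ge1$, an {\em $(\ell,w)$-blockade} in $G$ will mean a sequence of $\ell$ pairwise disjoint subsets of $V(G)$, its {\em blocks}, each of size exactly $w$. It is {\em sparse} if the union of its blocks induces at most $\ell w^2$ edges.

An {\em $(\ell,w)$-comb} in a blockade $\mathcal B$ consists of a vertex $a$, a stable set $\{b_1,\ldots,b_\ell\}$ of neighbours of $a$, and a sparse $(\ell,w)$-blockade $(W_1,\ldots,W_\ell)$, such that
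\begin{itemize}
\item for each $j$, the vertex $b_j$ is complete to $W_j$, while $a$ and all $b_i$ with $i\ne j$ are anticomplete to $W_j$; and
\item the sets $\{a\},\{b_1,\ldots,b_\ell\},W_1,\ldots,W_\ell$ are subsets of $\ell+2$ different blocks of $\mathcal B$.
\end{itemize}

We will use Tur\'an's theorem in the form that a graph with $p$ vertices and average degree $\delta$ has a stable set of size at least $p/(\delta+1)$.

\begin{thm}\label{comb}
Let $k,\ell,m,n,w$ be positive integers with $\ell\ge k\ge832$, $m\ge32k$, $n\ge4$ and $n^3\le2^m$. Let $L,G$ satisfy the two bullets of \ref{degree}. Then there is an $(\ell,w)$-comb in every sparse $(\ell^4,mn^3w)$-blockade in $G$.
\end{thm}
\Proof
Put $u=mn^3w$. Let $\mathcal B$ be a sparse $(\ell^4,u)$-blockade, and let $V$ be the union of its blocks. Call a stable set {\em heavy} if its size is more than $\alpha(G)/k$.
\claim{1}{There exists $Z\subseteq V$ with $|Z|\ge\ell^4u/4$ and $\Delta(G[Z])\le4u$, such that $|N[S]\cap Z|\ge\ell^4u/(4k)$ for every heavy stable set $S\subseteq Z$.}
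The average degree of $G[V]$ is at most $2u$. Start with the set $Z$ of vertices of degree at most $4u$ in $G[V]$, so that $|Z|\ge\ell^4u/2$. While some heavy stable set $S\subseteq Z$ satisfies $|N[S]\cap Z|<\ell^4u/(4k)$, delete $N[S]$ from $Z$. The sets $S$ used are disjoint and their union is stable, so there are fewer than $k$ of them. Hence at most $\ell^4u/4$ vertices are deleted. This proves (1).
\claim{2}{Let $a\in Z$ be complete to a set $U\subseteq Z$, where $|U|\ge w$ and $U$ lies in one block. Then there are a stable set $S\subseteq U$ and disjoint sets $C_1,\ldots,C_p\subseteq Z\setminus N[a]$, with $p\ge\ell^4u/(32kw)$, such that each $C_i$ has size $2w$, lies in a block disjoint from $U\cup\{a\}$, and has a vertex $b_i\in S$ complete to it.}
By richness there is a heavy stable set $S\subseteq U$. Let $W$ be obtained from $N[S]\cap Z$ by deleting the neighbours of $a$ and the (at most two) blocks that meet $U\cup\{a\}$. By (1),
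$$|W|\ge\ell^4u/(4k)-6u\ge\ell^4u/(8k).$$
Choose as many disjoint sets $C_1,\ldots,C_p\subseteq W$ as possible, each of size $2w$, lying in one block, and with a vertex of $S$ complete to it. Suppose that some block includes a set $W'$ of at least $u/(16k)$ vertices of $W\setminus(C_1\cup\cdots\cup C_p)$. Then $|W'|\ge2n^3w$, so by \ref{degree} some vertex of $S$ has at least $2w$ neighbours in $W'$, contrary to the maximality of $p$. Therefore $2wp\ge|W|-\ell^4u/(16k)\ge\ell^4u/(16k)$. This proves (2).

\medskip
Some block contains at least $u/4\ge mw$ vertices of $Z$, and by richness one of them has at least $w$ neighbours among the others. So (2) can be applied, and it provides a vertex $b_1\in Z$ complete to a set $C_1\subseteq Z$ that lies in a different block from $b_1$. Apply (2) a second time, taking this vertex as $a$ and this set as $U$. From now on $a,S,p,C_i,b_i$ refer to the second application; thus $a$ and $S$ lie in different blocks.
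\claim{3}{There exists $I\subseteq\{1,\ldots,p\}$ with $|I|=\ell$ such that, for all distinct $i,j\in I$: the sets $C_i,C_j$ lie in different blocks; $b_i$ has at most $w/\ell$ neighbours in $C_j$; and there are at most $w^2/\ell$ edges between $C_i$ and $C_j$.}
Fix $i$. Its block includes at most $u/(2w)$ of the sets $C_j$, counting $C_i$ itself. Since $\Delta(G[Z])\le4u$, the second condition fails for at most $4\ell u/w$ values of $j$, and the third for at most $8\ell u/w$. So at most $t-1$ values $j\ne i$ violate some condition, where $t=13\ell u/w$. Make a graph on $\{1,\ldots,p\}$ by joining distinct $i,j$ if a condition fails for $(i,j)$ or for $(j,i)$. Its average degree is at most $2t-2$, so by Tur\'an's theorem it has a stable set of size at least
$$\frac{p}{2t}\ge\frac{\ell^3}{832k}\ge\ell.$$
This proves (3).

\medskip
For each $j\in I$, fewer than $w$ vertices of $C_j$ are adjacent to some $b_i$ with $i\in I\setminus\{j\}$. Choose a set $W_j$ of $w$ of the other vertices of $C_j$. The union of these sets induces at most $\ell\binom w2+\binom\ell2w^2/\ell\le\ell w^2$ edges, so $(W_j:j\in I)$ is a sparse $(\ell,w)$-blockade. Together with $a$ and the vertices $b_j\ (j\in I)$, it forms an $(\ell,w)$-comb in $\mathcal B$. This proves \ref{comb}.\bbox

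\section{From combs to hub graphs}\label{sec:final}

Now we can prove \ref{main}, and with it \ref{swiss}. Here is the statement again.

\begin{thm}\label{main2}
The set $\{H,\overline J\}$ has the \erh{} property for all hub graphs $H,J$.
\end{thm}
\Proof
We use induction on $r=|H|+|J|$. The result is trivial if $|H|=1$ or $|J|=1$. Otherwise, fix constructions of $H$ and $J$, and let $H',J'$ be the hub graphs just before their last steps. By the inductive hypothesis there is an integer $d\ge1$ such that every graph $G'$ that is $\{H',\overline J\}$-free or $\{J',\overline H\}$-free has a clique or stable set of size at least $|G'|^{3/d}$. Put
$$D=4^r,\qquad A=(3d+1)r+1,$$
and choose an integer $K\ge832$ such that $m^{3d}\le2^m$ for all $m\ge K$.

Suppose that $\{H,\overline J\}$ does not have the \erh{} property, and let $G,k,m,w$ be given by \ref{getrich}. By the symmetry between $H$ and $J$, we may assume that $G$ is $\{H,\overline J\}$-free. Let $L=H'$ and $n=m^d$. Since $L^*$ contains $H$, the graph $G$ is $L^*$-free. Every $L$-free induced subgraph of $G$ with $n$ vertices has a clique or stable set of size at least $m^3\ge2m^2$. Also $m\ge32k$, $n\ge4$ and $n^3\le2^m$. So \ref{comb} applies to $G$ for every $\ell\ge k$, and with $w$ replaced by any integer at least $w$.

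Let $H_0,H_1,\ldots,H_h=H$ be the successive graphs in the construction of $H$, where $|H_0|=1$ and $h\le r$. Put $\ell_i=k^{4^i}$ and $w_i=m^{(3d+1)i}w$.
\claim{1}{For $0\le i\le h$, the union of the blocks of any sparse $(\ell_i,w_i)$-blockade in $G$ contains a copy of $H_i$ in which no main vertex shares its block with another vertex of the copy.}
This is clear for $i=0$. Let $i\ge1$, assume the claim for $i-1$, and let $\mathcal B$ be a sparse $(\ell_i,w_i)$-blockade. Since $\ell_i=\ell_{i-1}^4$ and $w_i=mn^3w_{i-1}$, it follows from \ref{comb} that there is an $(\ell_{i-1},w_{i-1})$-comb in $\mathcal B$, formed by $a$, the vertices $b_j$ and the sets $W_j$, say. Apply the claim for $i-1$ to the sparse blockade formed by the sets $W_j$, to obtain a copy of $H_{i-1}$. For each main vertex $v$ of this copy, let $b(v)=b_j$ where $v\in W_j$. Since $v$ is the only vertex of the copy in $W_j$, it is the only neighbour of $b(v)$ in the copy.

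If $H_i$ is made by adding a leaf at $v$, add $b(v)$ to the copy. If $H_i$ is made by adding a hub for the set $M$, add $a$ and the vertices $b(v)\ (v\in M)$; the latter are distinct, pairwise nonadjacent and adjacent to $a$, and $a$ has no neighbour in the copy of $H_{i-1}$. In both cases we obtain a copy of $H_i$. By the second condition in the definition of a comb, each of its main vertices is alone in its block of $\mathcal B$. This proves (1).

\medskip
Finally, $\ell_h\le k^D\le m$, so $\ell_hw_h\le m^Aw\le|G|$, and $G$ has at most $|G|^2/(2\ell_h)$ edges. The expected number of edges induced by a uniformly random set of $\ell_hw_h$ vertices is therefore at most
$$\left(\frac{\ell_hw_h}{|G|}\right)^2\frac{|G|^2}{2\ell_h}\le\ell_hw_h^2.$$
Choose such a set inducing at most $\ell_hw_h^2$ edges, and divide it into $\ell_h$ equal parts. This gives a sparse $(\ell_h,w_h)$-blockade, so by (1), $G$ contains $H$, a contradiction. This proves \ref{main2}.\bbox

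\end{document}
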